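# Unitification of Weakly Rickart ∗-Rings

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper deals with the adjunction of a unit to a weakly Rickart ∗-ring.

Rickart ∗-rings originate in the work of C. E. Rickart [R] and I. Kaplansky [K] on the algebraic foundations of operator algebras. Each element $x$ of such a ring has a right projection $\mathrm{RP}(x)$, which plays the part of the support of an operator. A Rickart ∗-ring always has a unit. The weakly Rickart ∗-rings are the corresponding rings in which no unit is required.

In 1972, S. K. Berberian [B, §5, Problem 1] asked whether every weakly Rickart ∗-ring can be embedded in a Rickart ∗-ring, and whether right projections can be preserved. He proved this for torsion-free ∗-algebras over an involutive integral domain. N. K. Thakare and B. N. Waphare [TW] later weakened the torsion hypothesis.

A. Khairnar and B. N. Waphare [KW] raised the analogous problem for weakly p.q.-Baer ∗-rings and their central covers. S. More, A. Khairnar and B. N. Waphare [MKW] gave further partial solutions of both problems in 2024. In 2025, Khairnar and More [KM] posed a third problem of this kind, for generalized weakly Rickart ∗-rings, and solved it under additional hypotheses.

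We settle these three problems.

- We answer both parts of Berberian's question affirmatively, with no hypothesis on the ring.
- We construct a universal and a minimal Rickart unitification, and we determine exactly which rings of scalars can be adjoined.
- We answer the question of Khairnar and Waphare affirmatively.
- We answer the question of Khairnar and More negatively, and we show that there is only one obstruction.

Here is a more precise account of the results.

Let $R$ be a weakly Rickart ∗-ring. The kernel of each element of the centroid of $R$ turns out to be a direct summand of $R$. In particular each prime $p$ gives a central projection in the multiplier ring of $R$, whose range is $\{x\in R: px=0\}$. Let $R^\sharp$ be the ring generated by $R$, the unit and these projections.

**Theorem A.** *For every weakly Rickart ∗-ring $R$, the ring $R^\sharp$ is a Rickart ∗-ring. It contains $R$ as an essential ∗-ideal, with the same right projections, and $R^\sharp/R$ is commutative.*

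The same construction applies to central covers.

**Theorem B.** *Every weakly p.q.-Baer ∗-ring is an essential ∗-ideal of a p.q.-Baer ∗-ring with the same central covers.*

In a generalized weakly Rickart ∗-ring, only some power of each element is required to have a right projection. The torsion subgroup then matters.

**Theorem C.** *A generalized weakly Rickart ∗-ring embeds in a generalized Rickart ∗-ring if and only if, for each prime $p$, the $p$-primary part of its additive group has bounded exponent. In that case the embedding can be chosen to preserve all generalized right projections.*

The proofs are elementary. The adjunction of a ring of scalars goes back to J. L. Dorroh [D]. L. Fuchs and I. Halperin [FH] embedded every regular ring in a unital regular ring by using one commutative ring, with an idempotent for each prime, that acts on all regular rings. The ring $P$ of §2.2 is the counterpart of theirs. Cutting an element by a projection, as in Lemma 3.1, is the device of Berberian's partial solution.

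The text is arranged as follows.

- Section 1 collects the facts we need on right projections and multipliers.
- Section 2 studies the centroid and introduces the ring $P$.
- Section 3 contains Theorem A, the criterion for rings of scalars, and the universal property.
- Sections 4 and 5 contain the proofs of Theorems B and C.
- Section 6 gives examples.

## 1. Preliminaries

Rings are associative and need not have a unit. In a ring without unit, $x(1-e)$ stands for $x-xe$.

### 1.1. Right projections

A *projection* in a ∗-ring is an element $e=e^*=e^2$. For projections we write $e\le f$ when $ef=e$.

**Definition 1.1.** Let $R$ be a ∗-ring and $x\in R$. A projection $e\in R$ is a *right projection* of $x$ if
$$xe=x,\qquad\text{and}\qquad xy=0\ \Longrightarrow\ ey=0\quad(y\in R).$$
The ring $R$ is *weakly Rickart* if each of its elements has a right projection. It is *Rickart* if it is weakly Rickart and has a unit.

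In a unital ring the condition says that the right annihilator of $x$ is $(1-e)R$. These are therefore the notions of [B, §§3, 5].

**Lemma 1.2.** *Let $e$ be a right projection of $x$ in a ∗-ring $R$.*

a) *If $g$ is a projection with $xg=x$, then $e\le g$. In particular $e$ is unique, and we write $e=\mathrm{RP}(x)$.*

b) *If $R$ is a ∗-ideal of a ∗-ring $B$, then $e$ is the right projection of $x$ in $B$.*

c) *If $R$ is unital and $x$ is central, then $e$ is central.*

*Proof.* a) The element $d=e-eg$ satisfies $xd=0$, so $d=ed=0$.

b) If $b\in B$ and $xb=0$, then $eb\in R$ and $x(eb)=0$. Hence $eb=e(eb)=0$.

c) For $b\in R$ we have $xb(1-e)=0$, so $eb(1-e)=0$. Applying this to $b^*$ and taking adjoints gives $(1-e)be=0$. ∎

A *morphism* of weakly Rickart ∗-rings is a ∗-homomorphism that preserves right projections.

We say that a ∗-ring $R$ *has local units* if every finite subset of $R$ lies in $gRg$ for some projection $g$. The next lemma is standard [B, §5].

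**Lemma 1.3.** *A weakly Rickart ∗-ring has local units, and $x^*x=0$ implies $x=0$.*

*Proof.* We have $x=\mathrm{RP}(x^*)x=x\,\mathrm{RP}(x)$, which gives the second assertion. For the first, it is enough to find a projection above two given projections $e,f$. The projection $g=\mathrm{RP}(e-ef)$ satisfies $gf=0$, and $f+g$ lies above both. ∎

### 1.2. Multipliers and the centroid

Let $R$ be a ∗-ring with local units. A *multiplier* of $R$ is an additive map $L:R\to R$ for which there is a map $L^*:R\to R$ with
$$(Lx)^*y=x^*(L^*y)\qquad(x,y\in R).$$
This is the usual double centralizer construction [J]. The following facts are immediate from the existence of local units.

- The multipliers form a unital ∗-ring $M(R)$, and $L(xy)=(Lx)y$.
- Left multiplication identifies $R$ with a ∗-ideal of $M(R)$. A multiplier that annihilates $R$ is zero. Thus $R$ is an essential ideal of every subring of $M(R)$ that contains it.
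- The centre $\Gamma(R)$ of $M(R)$ consists of the additive maps $\lambda$ with $\lambda(xy)=(\lambda x)y=x(\lambda y)$. It is called the *centroid* of $R$, and it contains the centre of $R$.

Let $K$ be a commutative unital ∗-ring. A ∗-algebra structure on $R$ over $K$ is the same thing as a unital ∗-homomorphism $\varphi:K\to\Gamma(R)$. For any ∗-algebra $R$ over $K$, with or without local units, $R\oplus K$ denotes the unital ∗-ring with
$$(x+\lambda)(y+\mu)=(xy+\lambda y+\mu x)+\lambda\mu,\qquad (x+\lambda)^*=x^*+\lambda^*.$$

## 2. Scalars of a weakly Rickart ∗-ring

### 2.1. Right projections in the centroid

**Proposition 2.1.** *Let $R$ be weakly Rickart and $\lambda\in\Gamma(R)$. There is a projection $\varepsilon(\lambda)\in\Gamma(R)$ with the same kernel as $\lambda$. It is given by*
$$\varepsilon(\lambda)x=x\,\mathrm{RP}(\lambda x),\tag{1}$$
*and it is the right projection of $\lambda$ in $M(R)$. In particular, $\Gamma(R)$ is a commutative Rickart ∗-ring.*

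*Proof.* The kernel $T$ of $\lambda$ is a two-sided ideal. Let $x\in T$ and $e=\mathrm{RP}(x)$. Then $x(\lambda e)=(\lambda x)e=0$, so $\lambda e=e(\lambda e)=0$. Thus $e\in T$ and $x^*=ex^*\in T$. So $T$ is a ∗-ideal.

Let $U=\{u\in R: uT=0\}$, which is also a two-sided ideal. If $u\in U\cap T$, then $uu^*=0$, so $u=0$. Hence $TU\subset U\cap T=0$. Taking adjoints shows that $U$ is a ∗-ideal.

Now let $x\in R$ be arbitrary and put $e=\mathrm{RP}(\lambda x)$. Then $\lambda(x-xe)=0$. For $t\in T$ we have $(\lambda x)t=x(\lambda t)=0$, so $et=0$. Therefore
$$x-xe\in T,\qquad xe\in U.$$
So $R=T\oplus U$ is a direct sum of ∗-ideals. The projection $\varepsilon(\lambda)$ onto $U$ along $T$ is a self-adjoint idempotent of $\Gamma(R)$, and it satisfies (1).

Clearly $\lambda\varepsilon(\lambda)=\lambda$. If $L\in M(R)$ and $\lambda L=0$, then $LR\subset T$, and so $\varepsilon(\lambda)L=0$. ∎

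### 2.2. The initial Rickart ∗-ring

In the ring $\mathbb Z\times\prod_p\mathbb F_p$, where $p$ runs over the primes, let $e_p$ be the unit of the factor $\mathbb F_p$. Let $P$ be the subring generated by $1$ and the $e_p$, with the identity involution. As an additive group,
$$P=\mathbb Z\,1\oplus\bigoplus_p\mathbb F_p\,e_p .$$
For a finite set $S$ of primes, put $e_S=\sum_{p\in S}e_p$. Every element of $P$ can be written
$$\lambda=n(1-e_S)+\sum_{p\in S}a_pe_p\qquad(n\in\mathbb Z,\ a_p\in\mathbb F_p),\tag{2}$$
where $S$ contains the prime divisors of $n$ if $n\ne0$. The indicator of the support of $\lambda$ is
$$\delta_n(1-e_S)+\sum_{p\in S,\ a_p\ne0}e_p,\tag{3}$$
where $\delta_0=0$ and $\delta_n=1$ for $n\neq0$. It belongs to $P$. So $P$ is a Rickart ∗-ring, and (3) is $\mathrm{RP}(\lambda)$.

**Proposition 2.2.** *For every Rickart ∗-ring $B$ there is a unique unital morphism $\theta_B:P\to B$. Its image is central, and*
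$$\theta_B(e_p)\,b=b-b\,\mathrm{RP}(pb)\qquad(b\in B).\tag{4}$$

*Proof.* In $P$ we have $e_p=1-\mathrm{RP}(p1)$, which gives uniqueness.

In $B$, put $f_p=1-\mathrm{RP}(p1)$. This projection is central by Lemma 1.2, and $f_pB=\{b:pb=0\}$. For $p\ne q$, the product $f_pf_q$ is killed by both $p$ and $q$, so it is zero. Hence $e_p\mapsto f_p$ defines a unital ∗-homomorphism $\theta_B$ with central image.

Let $\lambda$ be as in (2). Each prime of $S$ acts injectively on $\theta_B(1-e_S)B$, and hence so does $n$ if $n\ne0$. Each nonzero $a_p$ acts invertibly on $f_pB$. So the image of (3) is the right projection of $\theta_B(\lambda)$.

Finally, (4) follows from (1), applied to the ring $B$ and $\lambda=p1$. ∎

When $R$ is weakly Rickart, we write $\theta$ for the morphism $\theta_{\Gamma(R)}:P\to\Gamma(R)$. By (1),
$$\theta(e_p)x=x-x\,\mathrm{RP}(px)\qquad(x\in R).\tag{5}$$
In this way every weakly Rickart ∗-ring is a ∗-algebra over $P$.

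## 3. Construction of Rickart unitifications

### 3.1. Existence

**Lemma 3.1.** *Let $B$ be a unital ∗-ring, $g\in B$ a projection, $x\in gBg$, and $\lambda$ a central element of $B$. If $x+\lambda g$ and $\lambda$ have right projections, then so does $x+\lambda$, and*
$$\mathrm{RP}(x+\lambda)=\mathrm{RP}(x+\lambda g)+(1-g)\,\mathrm{RP}(\lambda).\tag{6}$$

*Proof.* By Lemma 1.2, $e=\mathrm{RP}(x+\lambda g)$ lies below $g$, and $s=\mathrm{RP}(\lambda)$ is central. So $h=e+(1-g)s$ is a projection. The element
$$z=x+\lambda=(x+\lambda g)+\lambda(1-g)$$
satisfies $zh=z$.

Suppose $zb=0$. Multiplying on the left by $g$ and by $1-g$ gives $(x+\lambda g)b=0$ and $\lambda(1-g)b=0$. Hence $eb=0$ and $s(1-g)b=0$, so $hb=0$. ∎

**Corollary 3.2.** *Let $R$ be a weakly Rickart ∗-ideal of a unital ∗-ring $B$. Suppose that $B=R+K$, where each element of $K$ is central and has a right projection in $B$. Then $B$ is Rickart, and the inclusion $R\to B$ is a morphism.*

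*Proof.* Elements of $R$ keep their right projections, by Lemma 1.2 b). Given $x\in R$ and $\lambda\in K$, choose a projection $g\in R$ with $x\in gRg$. Then $x+\lambda g\in R$, so Lemma 3.1 applies. ∎

**Theorem 3.3.** *Let $R$ be weakly Rickart, and let $K$ be a unital ∗-subring of $\Gamma(R)$ that is stable under $\lambda\mapsto\varepsilon(\lambda)$. Then the subring $R+K$ of $M(R)$ is a Rickart ∗-ring. It contains $R$ as an essential ∗-ideal, with the same right projections.*

*Proof.* By Proposition 2.1, each $\lambda\in K$ has the right projection $\varepsilon(\lambda)$ in $R+K$. Apply Corollary 3.2. ∎

Since $\theta$ is a morphism, we may take $K=\theta(P)$. This gives the ring
$$R^\sharp=R+\theta(P)$$
and **proves Theorem A**.

**Remark.** We may also take $K=\Gamma(R)$. If $R$ is a ∗-algebra over any commutative unital ∗-ring $k$, then so is $R+\Gamma(R)$. Hence Berberian's question also has an affirmative answer within ∗-algebras over $k$.

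### 3.2. Admissible rings of scalars

**Theorem 3.4.** *Let $R$ be weakly Rickart, $K$ a commutative unital ∗-ring, and $\varphi:K\to\Gamma(R)$ a unital ∗-homomorphism. The following are equivalent.*

(i) *$R\oplus K$ is Rickart.*

(ii) *$K$ is Rickart, and for every $\lambda\in K$ the multiplier*
$$c_\lambda=\varphi(\mathrm{RP}_K(\lambda))-\varepsilon(\varphi(\lambda))$$
*belongs to $R$.*

*In that case the right projection of $\lambda$ in $R\oplus K$ is $\mathrm{RP}_K(\lambda)-c_\lambda$.*

*Proof.* (ii)⇒(i). Fix $\lambda\in K$ and put $s=\mathrm{RP}_K(\lambda)$, $\varepsilon=\varepsilon(\varphi(\lambda))$ and $c=c_\lambda$. By Lemma 1.2 a), $\varepsilon\le\varphi(s)$. So $c$ is a projection of $R$ with $sc=c$ and $\lambda c=0$. Thus $\hat s=s-c$ is a projection of $R\oplus K$ with $\lambda\hat s=\lambda$ and $\hat s s=\hat s$.

Suppose $\lambda(y+\mu)=0$, with $y\in R$ and $\mu\in K$. Then $\lambda y=0$ and $\lambda\mu=0$. Hence $\hat sy=\varepsilon y=0$ and $\hat s\mu=\hat ss\mu=0$. So $\hat s$ is the right projection of $\lambda$ in $R\oplus K$, and Corollary 3.2 applies.

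(i)⇒(ii). Write the right projection of $\lambda$ in $R\oplus K$ as $\hat s=s-c$, with $s\in K$ and $c\in R$. Passing to the quotient $K$, we see that $s$ is a projection, that $\lambda s=\lambda$, and that $\lambda\mu=0$ implies $s\mu=0$. So $s=\mathrm{RP}_K(\lambda)$.

The projection $\hat s$ is central. It therefore acts on $R$ as a projection $\varphi(s)-c$ of $\Gamma(R)$, and its kernel is that of $\varphi(\lambda)$. Two commuting idempotents with the same kernel are equal. Hence $\varphi(s)-c=\varepsilon(\varphi(\lambda))$, that is, $c_\lambda=c\in R$. ∎

**Remark.** When $K$ is an integral domain, condition (ii) says that the projection onto $\ker\varphi(\lambda)$ belongs to $R$ for every $\lambda\ne0$. This holds when these kernels vanish, which is Berberian's case. It also holds when each of them lies under a projection of $R$, which is the case treated in [TW].

### 3.3. The universal property

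For a weakly Rickart ∗-ring $R$, put
$$R^+=R\oplus P,$$
where $P$ acts through $\theta$. Since $\theta$ is a morphism, all the $c_\lambda$ vanish. By Theorem 3.4, $R^+$ is Rickart, and the inclusions of $R$ and of $P$ are morphisms.

**Theorem 3.5.** *Let $R$ be weakly Rickart, $B$ Rickart, and $\psi:R\to B$ a morphism.*

a) *The map $\psi$ extends uniquely to a unital morphism $\Psi:R^+\to B$.*

b) *Suppose that $\psi$ is injective, and identify $R$ with its image. Let $B_0$ be the smallest ∗-subring of $B$ that contains $R$ and $1$ and is stable under $\mathrm{RP}$. Then $R$ is an ideal of $B_0$, and there are surjective unital morphisms*
$$R^+\longrightarrow B_0\longrightarrow R^\sharp$$
*that are the identity on $R$.*

*Proof.* a) By Proposition 2.2, the only possible extension is
$$\Psi(x+\lambda)=\psi(x)+\theta_B(\lambda).$$
Formulas (4) and (5) give $\psi(\theta(e_p)x)=\theta_B(e_p)\psi(x)$. Hence $\psi(\theta(\lambda)x)=\theta_B(\lambda)\psi(x)$ for all $\lambda\in P$, and $\Psi$ is a ∗-homomorphism.

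Let $x\in gRg$ and $\lambda\in P$. Apply (6) to $x,\lambda,g$ in $R^+$, and to their images in $B$. Since $\psi$ and $\theta_B$ are morphisms, we obtain $\Psi(\mathrm{RP}(x+\lambda))=\mathrm{RP}(\Psi(x+\lambda))$.

b) The image of $\Psi$ is stable under $\mathrm{RP}$. It is generated by $R$, $1$ and the projections $\mathrm{RP}(p1)$. So it equals $B_0$, and $R$ is an ideal of $B_0$.

By a), the natural surjection $\pi:R^+\to R^\sharp$ is a morphism. Its kernel consists of the elements that annihilate $R$. The ideal $\ker\Psi$ meets $R$ in $0$, so it annihilates $R$. Thus $\pi$ factors through $B_0$. The induced map preserves right projections, because $\pi$ and $\Psi$ do and $\Psi$ maps onto $B_0$. ∎

## 4. Weakly p.q.-Baer ∗-rings

**Definition 4.1** ([KW]). A ∗-ring $R$ is *weakly p.q.-Baer* if for every $x\in R$ there is a central projection $e$ such that
$$xe=x,\qquad\text{and}\qquad xRy=0\ \Longrightarrow\ ey=0\quad(y\in R).$$

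If $f$ is a central projection with $xf=x$, then $xR(e-ef)=0$, so $e\le f$. Thus $e$ is the *central cover* $C(x)$ of $x$. Two central projections $e,f$ lie below $e+f-ef$, so $R$ has local units.

If such a ring is unital, the right annihilator of $xR$ is $(1-C(x))R$. It is therefore a *p.q.-Baer ∗-ring*, that is, the right annihilator of each principal right ideal is generated by a projection.

**Proposition 4.2.** *Let $R$ be weakly p.q.-Baer. Every $\lambda\in\Gamma(R)$ has a right projection $\varepsilon(\lambda)$ in $M(R)$, and $\varepsilon(\lambda)\in\Gamma(R)$.*

*Proof.* Put $T=\ker\lambda$ and $U=\{u:uT=0\}$. These are two-sided ideals.

If $x\in T$ and $e=C(x)$, then $xR(\lambda e)=0$. So $\lambda e=e(\lambda e)=0$, and $x^*=ex^*\in T$. If $u\in U\cap T$, then $uRu=0$, so $u=C(u)u=0$. As in Proposition 2.1, $T$ and $U$ are ∗-ideals with zero intersection.

For $x\in R$, put $e=C(\lambda x)$. Then $x-xe\in T$. For $t\in T$ we have $(\lambda x)Rt=0$, so $et=0$. Hence $xe\in U$, and $R=T\oplus U$. The projection onto $U$ has the required properties, exactly as in Proposition 2.1. ∎

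*Proof of Theorem B.* By Proposition 4.2, $\Gamma(R)$ is Rickart. So Proposition 2.2 gives a morphism $\theta:P\to\Gamma(R)$. Put $B=R+\theta(P)\subset M(R)$. It contains $R$ as an essential ∗-ideal.

Let $z=x+\lambda$, with $x\in R$ and $\lambda\in\theta(P)$. Put
$$g=C(x),\qquad e=C(zg),\qquad h=e+(1-g)\varepsilon(\lambda).$$
The projections $e$ and $g$ lie in $\Gamma(R)$, and $e\le g$. So $h$ is a central projection of $B$. Since $z(1-g)=\lambda(1-g)$, we have $zh=z$.

Suppose $zBb=0$. Then $(zg)R(gb)=0$, so $eb=egb=0$. Also $\lambda(1-g)b=z(1-g)b=0$, so $\varepsilon(\lambda)(1-g)b=0$. Hence $hb=0$.

Thus $B$ is p.q.-Baer, and $h$ is the central cover of $z$. When $\lambda=0$ we have $h=C(x)$. ∎

## 5. Generalized weakly Rickart ∗-rings

**Definition 5.1** (cf. [KM]). A ∗-ring $R$ is *generalized weakly Rickart* if every $x\in R$ has a power $x^n$, with $n\ge1$, that admits a right projection. Any such $\mathrm{RP}(x^n)$ is called a *generalized right projection* of $x$. The ring is *generalized Rickart* if it also has a unit.

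For a prime $p$, let $T_p$ be the set of elements of $R$ killed by a power of $p$. It is a ∗-ideal. We put $T_S=\bigoplus_{p\in S}T_p$ and $T=\bigoplus_pT_p$. The following is a precise form of Theorem C.

**Theorem 5.2.** *For a generalized weakly Rickart ∗-ring $R$, the following are equivalent.*

(i) *$R$ is isomorphic to a subring of a generalized Rickart ∗-ring.*

(ii) *For every prime $p$ there is $m_p\ge1$ with $p^{m_p}T_p=0$.*

(iii) *There is an injective ∗-homomorphism $\iota$ from $R$ into a generalized Rickart ∗-ring such that $\iota(\mathrm{RP}(x))=\mathrm{RP}(\iota(x))$ whenever $\mathrm{RP}(x)$ exists in $R$.*

Clearly (iii) implies (i).

For (i)⇒(ii), let $B$ be generalized Rickart, and choose $m\ge1$ such that $s=\mathrm{RP}(p^m1)$ exists. If $p^{2m}b=0$, then $s(p^mb)=0$. Since $p^ms=p^m1$, this says that $p^mb=0$. By iteration, $p^m$ kills every element of $B$ that is killed by a power of $p$.

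In the rest of this section we assume (ii) and prove (iii).

### 5.1. Separation of the primes

Let $\mathcal P_p$ be the set of projections $f\in R$ with $fT_p=0$. For such an $f$ we also have
$$T_pf=0,\qquad fR\cap T_p=0.$$
Let $I_p$ be the ideal generated by $\mathcal P_p$ and $p^{m_p}R$. It is a ∗-ideal. It contains $T_q$ for every prime $q\ne p$, since $p$ acts invertibly on $T_q$.

**Lemma 5.3.** *Let $e\in R$ be a projection and $S$ a finite set of primes. Then $e=t+f$, where $t,f$ are orthogonal projections, $t\in T_S$, and $f\in\mathcal P_p$ for all $p\in S$.*

*Proof.* Let $N=\prod_{p\in S}p$. For some $j\geq1$, the element $(Ne)^j=N^je$ has a right projection $f$. By Lemma 1.2 a), $f\le e$. The projection $t=e-f$ satisfies $N^jt=0$.

If $p\in S$, $y\in fR$ and $py=0$, then $(N^je)y=0$, so $y=fy=0$. Hence $fR\cap T_p=0$, and in particular $fT_p=0$. ∎

**Lemma 5.4.** *We have $I_p\cap T_p=0$.*

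*Proof.* Write $m=m_p$. In $R\oplus\mathbb Z$, let $\mathcal M$ be the set of finite products of elements $1-f$ with $f\in\mathcal P_p$. Then $t\mu=t$ for $t\in T_p$ and $\mu\in\mathcal M$.

We first show that for $f\in\mathcal P_p$ and $y\in fR$ there is $\mu\in\mathcal M$ with $y\mu\in p^mR$. Put
$$X=p^mf+y(1-f)\in fR.$$
Then $X^2=p^mX$. Choose $n$ such that $X^n=p^{m(n-1)}X$ has a right projection $E$. The element $X-XE$ lies in $fR\cap T_p$, so it is zero. Also $XT_p\subset fR\cap T_p=0$, so $ET_p=0$ and $E\in\mathcal P_p$. From $X(1-E)=0$ we get
$$y(1-f)(1-E)=-p^mf(1-E)\in p^mR,$$
as claimed.

Now let $t\in I_p\cap T_p$, and write
$$t=p^mr+\sum_{i=1}^ka_iy_i,\qquad r\in R,\quad a_i\in R\oplus\mathbb Z,\quad y_i\in f_iR,\quad f_i\in\mathcal P_p .$$
Each $f_iR$ is a right ideal. So we can choose $\mu_1,\dots,\mu_k\in\mathcal M$ successively, with $y_i\mu_1\cdots\mu_i\in p^mR$ for every $i$. Then
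$$t=t\mu_1\cdots\mu_k\in p^mR .$$
Write $t=p^mr'$. Since $t\in T_p$, we have $r'\in T_p$, and so $t=0$ by (ii). ∎

**Lemma 5.5.** *If $e=\mathrm{RP}(x)$ in $R$, then the image of $e$ is the right projection of the image of $x$, both in $R/T$ and in each $R/I_p$.*

*Proof.* If $xy\in T$, then $x(Ny)=0$ for some $N\ge1$. So $Ney=0$ and $ey\in T$.

Suppose $xy\in I_p$. Write $e=t+f$ as in Lemma 5.3, with $S=\{p\}$. Since $f\in I_p$, Lemma 5.4 gives
$$xty=xy-xfy\in I_p\cap T_p=0 .$$
Hence $ty=ety=0$, and $ey=fy\in I_p$. ∎

### 5.2. Proof of the embedding

We proceed in three steps.

**I) The ring $B$.** Consider the unital ∗-ring
$$\Omega=\big(R/T\oplus\mathbb Z\big)\times\prod_p\big(R/I_p\oplus\mathbb Z/p^{m_p}\mathbb Z\big),$$
and let $\iota:R\to\Omega$ be the diagonal map.

This map is injective. Indeed, if $\iota(x)=0$, then $x=\sum_px_p$ with $x_p\in T_p$. For each $p$, both $x$ and the $x_q$ with $q\ne p$ lie in $I_p$. So $x_p\in I_p\cap T_p=0$.

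By Lemmas 5.5 and 1.2 b), $\iota$ carries right projections in $R$ to right projections in $\Omega$.

In this proof, $e_p$ denotes the unit of the factor of $\Omega$ indexed by $p$, and $e_S=\sum_{p\in S}e_p$. Let $K$ be the subring generated by $1$ and the $e_p$. Its elements are central and self-adjoint. Put
$$A=\iota(R)+\bigoplus_pR/I_p,\qquad B=A+K.$$
Then $B$ is a unital ∗-subring of $\Omega$, and $A$ is a ∗-ideal of $B$. It remains to show that every element of $B$ has a power whose right projection in $\Omega$ exists and lies in $B$.

**II) Elements of $A$.** Let $x\in R$, let $e=\mathrm{RP}(x^j)$, and let $S$ be a finite set of primes. Write $e=t+f$ as in Lemma 5.3. Then $\iota(f)e_S=0$ and $\iota(t)(1-e_S)=0$. It follows that
$$\big(\iota(x)e_S\big)^j=\iota(x^jt),\qquad \big(\iota(x)(1-e_S)\big)^j=\iota(x^jf).$$

Every $a\in A$ has the form
$$a=\iota(x)(1-e_S)+\sum_{p\in S}\iota(x_p)e_p\qquad(x,x_p\in R).$$
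The summands are mutually orthogonal, and each has a power in $\iota(R)$. Taking a common multiple of the exponents, we find that $a$ has a power in $\iota(R)$. Hence a further power of $a$ has a right projection in $\Omega$, and this projection lies in $\iota(R)$.

**III) Arbitrary elements.** Let $z=x+\lambda$, with $x\in A$ and $\lambda\in K$. Write $\lambda$ as in (2), now with $a_p\in\mathbb Z/p^{m_p}\mathbb Z$. Since $z^M\in\lambda^M+A$, we may replace $z$ by a power and assume that each $a_p$ is zero or a unit.

Let $s\in K$ be the indicator of the support of $\lambda$. Then $\lambda s=\lambda$. Moreover $\lambda$ acts injectively on $s\Omega$, because the first factor of $\Omega$ is torsion-free and the other nonzero coordinates of $\lambda$ are units.

The elements $x$ and $z$ commute, and $(1-s)z=(1-s)x$. Put
$$w=(1-s)x+sxz\in A.$$
By Step II there is $j\geq1$ such that $e=\mathrm{RP}(w^j)$ exists and lies in $A$. We have
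$$w^j=(1-s)z^j+sx^jz^j.\tag{7}$$
Expanding $(z-x)^{2j-1}$ gives
$$\nu:=\lambda^{2j-1}=ux^j+vz^j,$$
where $u$ and $v$ are polynomials in $x,z$ with integer coefficients. Put
$$q=sux^j(1-e)\in sA .$$

By (7), $z^jq=suw^j(1-e)=0$. On the other hand, if $b\in\Omega$ and $z^jb=0$, then $w^jb=0$ by (7). Therefore
$$z^jb=0\quad\Longrightarrow\quad eb=0\ \text{ and }\ qb=\nu sb.\tag{8}$$
Taking $b=q$ gives $q^2=\nu q$.

By Step II, some power $(q^*)^l=\nu^{l-1}q^*$ has a right projection $g\in A$. It has three properties.

- $g\le s$, by Lemma 1.2 a).
- $gq=q$, because $\nu^{l-1}(gq-q)=0$ and $\nu$ acts injectively on $s\Omega$.
- $z^jg=0$, because $(q^*)^l(z^j)^*=0$.

Now put
$$h=(1-s)e+(s-g).$$
This is a projection of $B$. By (7) and the third property,
$$z^jh=(1-s)w^je+sz^j=z^j .$$
Suppose $z^jb=0$. By (8), $eb=0$ and
$$\nu(s-g)b=(1-g)\nu sb=(1-g)qb=0 .$$
Since $(s-g)b\in s\Omega$, it follows that $(s-g)b=0$. Hence $hb=0$.

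Thus $h=\mathrm{RP}(z^j)$, and $B$ is generalized Rickart. This proves Theorem 5.2, and with it Theorem C. ∎

## 6. Examples

**Example 6.1 (no integral domain suffices).** Let
$$R=\bigoplus_p\mathbb F_p^{(\mathbb N)},$$
where $\mathbb F_p^{(\mathbb N)}$ is the ring of finitely supported sequences in $\mathbb F_p$, and give $R$ the identity involution. This ring is weakly Rickart: the right projection of an element is the indicator of its support. The multiplier $\theta(e_p)$ is the projection onto $\mathbb F_p^{(\mathbb N)}$, and it does not belong to $R$.

Suppose that $R$ is a ∗-algebra over an integral domain $K$. One of the primes $p=2,3$ is nonzero in $K$, and for $\lambda=p1$ we get $c_\lambda=\theta(e_p)\notin R$. By Theorem 3.4, $R\oplus K$ is not Rickart.

For $\lambda\in P$, the multiplier $\theta(\lambda)$ belongs to $R$ only if all the $\mathbb F_p$-coordinates of $\lambda$ vanish, and this forces $\lambda=0$. So $R^+\to R^\sharp$ is an isomorphism. By Theorem 3.5, every Rickart ∗-ring that contains $R$ with the same right projections contains a copy of $R\oplus P$. The whole of $P$ is therefore needed in general.

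**Example 6.2 (the two unitifications can differ).** Let $R=\bigoplus_p\mathbb F_p$. Here each $\theta(e_p)$ belongs to $R$, so
$$R^\sharp=R+\mathbb Z1\cong P.$$
The kernel of $R^+\to R^\sharp$ contains the nonzero projections $e_p-\theta(e_p)$.

**Example 6.3 (the generalized problem has a negative answer).** Let $R$ be the Prüfer group $\mathbb Z[1/p]/\mathbb Z$, with zero multiplication and the identity involution. For every $x$ we have $x^2=0$, and $0$ has the right projection $0$. So $R$ is generalized weakly Rickart. Its $p$-primary part has unbounded exponent. By Theorem 5.2, $R$ is not a subring of any generalized Rickart ∗-ring, even when no preservation of projections is required.

By contrast, condition (ii) of Theorem 5.2 holds for every torsion-free ring and for every ring killed by a nonzero integer. In particular it holds for every algebra over a field.

## Bibliography

[B] S. K. Berberian, *Baer ∗-Rings*, Grundlehren der mathematischen Wissenschaften 195, Springer, 1972.

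[D] J. L. Dorroh, Concerning adjunctions to algebras, *Bull. Amer. Math. Soc.* 38 (1932), 85–88.

[FH] L. Fuchs and I. Halperin, On the imbedding of a regular ring in a regular ring with identity, *Fund. Math.* 54 (1964), 285–290.

[J] B. E. Johnson, An introduction to the theory of centralizers, *Proc. London Math. Soc.* (3) 14 (1964), 299–320.

[K] I. Kaplansky, *Rings of Operators*, Benjamin, 1968.

[KM] A. Khairnar and S. More, On generalized Rickart ∗-rings, arXiv:2508.20842.

[KW] A. Khairnar and B. N. Waphare, Unitification of weakly p.q.-Baer ∗-rings, arXiv:1612.01681.

[MKW] S. More, A. Khairnar and B. N. Waphare, On unitification of ∗-rings, arXiv:2403.18880.

[R] C. E. Rickart, Banach algebras with an adjoint operation, *Ann. of Math.* (2) 47 (1946), 528–550.

[TW] N. K. Thakare and B. N. Waphare, Partial solutions to the open problem of unitification of a weakly Rickart ∗-ring, *Indian J. Pure Appl. Math.* 28 (1997).
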